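\documentclass[a4paper]{lmcs}
\usepackage{amsmath}
\usepackage{amssymb}

\keywords{algebraic language theory, infinite tree, $\omega$-clone, antiregular tree}

\newcommand{\clone}{\mathsf C}
\newcommand{\mult}{\mathsf{pr}}
\newcommand{\Nat}{\mathbb N}
\newcommand{\set}[1]{\{#1\}}

\begin{document}

\title[Sort-wise finite algebras and non-regular tree languages]{A short proof that a sort-wise finite algebra \\ can recognize a non-regular language of infinite trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boja\'nczyk and Klin proved that an $\omega$-clone can be finitely generated and finite on every sort, and still recognize a non-regular language of infinite trees. We give a short, elementary proof. It replaces the density condition in their example by a condition on a single subtree, which removes the need to describe the product of the algebra. The proof needs only one fact about regular languages: there are countably many of them.
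\end{abstract}

\maketitle

\section{Introduction}

For many kinds of structures, the regular languages can be described without automata or logic, as the languages recognized by finite algebras. This is so for finite words and $\omega$-words~\cite{PP04}, for countable linear orders~\cite{CCP11} and for finite trees~\cite{TW68}. For infinite trees, the known descriptions come at a price. The algebras of~\cite{BI09} represent only regular trees, and those of~\cite{ISB16} only trees with countably many branches. The algebras of~\cite{Blu11,Blu20} represent all trees, but finiteness of each sort is supplemented with a further requirement: path continuity in the first paper, and regularity of the product in the second.

Boja\'nczyk and Klin showed that some further requirement is unavoidable. Their result concerns $\omega$-clones, which are algebras with one sort, or \emph{rank}, for each number of variables.

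\begin{thm}[\cite{BK19}]\label{thm:main}
There is a non-regular language of infinite trees, over a finite alphabet, that is recognized by a rank-wise finite, finitely generated $\omega$-clone.
\end{thm}

We know of two earlier versions of the construction. Both start from \emph{antiregular} trees, in which no subtree occurs twice, and both use the language of \emph{densely antiregular} trees, in which every subtree has an antiregular subtree.

The original proof~\cite{BK19} divides terms into four kinds. It determines the kind of a composite term through three characterization lemmas and a classification into seven cases. Non-regularity is then a consequence of Rabin's theorem that a non-empty regular language contains a regular tree.

A simplified algebra, for terms in which each variable occurs once, is given as an example by Blumensath~\cite{Blu26}. It consists of the finite terms and two further elements of each sort. Its product is still defined by a density condition on trees labelled with these elements.

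In this paper we show that density is not needed: it is enough to ask for \emph{one} antiregular subtree. Such a subtree is a witness that can be carried from one composite term to another. Either it lies inside a single factor, or it has a subtree made entirely of factors that the algebra remembers exactly. This gives a direct proof that our equivalence on terms is a congruence (Lemma~\ref{lem:compatible}), without characterizing the result of any product. Furthermore, the witness may be required to come from any prescribed subtree-closed set of antiregular trees. This yields uncountably many languages, and so a counting argument replaces Rabin's theorem.

Several ingredients are taken from~\cite{BK19}: antiregular trees, the idea of remembering exactly the finite terms without repeated variables, the observation that a repeated variable creates equal subtrees, and the dichotomy behind Lemma~\ref{lem:subtree}. Everything that we use about them is proved below. Although Theorem~\ref{thm:main} does not require it, we also recover the original example in a few lines at the end.

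\section{Infinite trees}

We follow the conventions of~\cite{BK19}. In a \emph{ranked set} $\Sigma$, each element comes with a natural number, its rank. A \emph{tree over $\Sigma$} is an ordered tree, finite or infinite, with nodes labelled by $\Sigma$ so that a label of rank $k$ has $k$ children. Nodes are identified with their addresses, so isomorphic trees are equal. We write $t|_v$ for the subtree of $t$ that consists of a node $v$ and all nodes below it. Subtrees, descendants and ancestors need not be proper.

A set of trees over a finite ranked alphabet is \emph{regular} if it is accepted by a finite nondeterministic parity automaton or, equivalently, defined by a sentence of monadic second-order logic~\cite{Tho97}. The details will not matter. Automata and sentences are finite objects, so there are only countably many regular languages over a given alphabet.

\section{$\omega$-clones}

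A \emph{term of rank $n$} over $\Sigma$ is a tree over $\Sigma+\set{1,\ldots,n}$, where the numbers are additional symbols of rank $0$, called \emph{ports}. Each of the $n$ ports must occur, possibly infinitely often, and the root must not be a port. The terms form a ranked set $\clone\Sigma$. A tree is \emph{closed} if it contains no port; thus the terms of rank $0$ are the closed trees. We write $s[r_1,\ldots,r_k]$ for the result of replacing every occurrence of each port $i$ in $s$ by the tree $r_i$. When we speak of the \emph{labels} of a term, ports are not included.

There are three operations on terms.
\begin{itemize}
\item For a rank-preserving $f:\Sigma\to\Gamma$, the function $\clone f:\clone\Sigma\to\clone\Gamma$ applies $f$ to all labels.
\item The \emph{unit} $\eta:\Sigma\to\clone\Sigma$ sends a letter $\sigma$ of rank $k$ to the term $\sigma(1,\ldots,k)$.
\item The \emph{flattening} $\mu:\clone(\clone\Sigma)\to\clone\Sigma$ is defined on a term $t$ and all its subtrees at once. If $v$ is a port, then $\mu(t|_v)$ is that port. If $v$ has label $s$ and children $v_1,\ldots,v_k$, then
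\begin{equation}\label{eq:flat}
\mu(t|_v)=s[\mu(t|_{v_1}),\ldots,\mu(t|_{v_k})].
\end{equation}
Since the root of $s$ is not a port, these equations determine the trees level by level.
\end{itemize}
These operations make $\clone$ a monad: $\clone$ preserves identities and composition, and
\[
\clone f\circ\eta=\eta\circ f,\qquad
\clone f\circ\mu=\mu\circ\clone\clone f,\qquad
\mu\circ\eta=\mu\circ\clone\eta=\mathrm{id},\qquad
\mu\circ\mu=\mu\circ\clone\mu .
\]

\begin{defi}
An \emph{$\omega$-clone} is a ranked set $A$ with a rank-preserving \emph{product} $\mult:\clone A\to A$ such that $\mult\circ\eta=\mathrm{id}$ and $\mult\circ\mu=\mult\circ\clone\mult$. It is \emph{rank-wise finite} if it has finitely many elements of each rank, and \emph{finitely generated} if $A=\mult(\clone G)$ for some finite $G\subseteq A$. It \emph{recognizes} a language $L$ over $\Sigma$ if $L=h^{-1}(B)$ for some $B\subseteq A$ and some \emph{homomorphism} $h:\clone\Sigma\to A$, that is, a rank-preserving function with $h\circ\mu=\mult\circ\clone h$.
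\end{defi}

Call a rank-preserving function $h$ on $\clone\Sigma$ \emph{compatible} if, for all $t,t'\in\clone(\clone\Sigma)$,
\[
\clone h(t)=\clone h(t')\qquad\text{implies}\qquad h(\mu(t))=h(\mu(t')).
\]
The next lemma is the usual quotient construction, see e.g.~\cite[Lem.~3.3]{Boj15}.

\begin{lem}\label{lem:quotient}
If $\Sigma$ is finite and $h:\clone\Sigma\to A$ is surjective and compatible, then $A$ has the structure of a finitely generated $\omega$-clone for which $h$ is a homomorphism.
\end{lem}
\begin{proof}
Choosing preimages label by label shows that $\clone h$ and $\clone\clone h$ are surjective. By compatibility, the equation $\mult\circ\clone h=h\circ\mu$ therefore defines a function $\mult:\clone A\to A$. We have
\begin{align*}
\mult\circ\eta\circ h&=\mult\circ\clone h\circ\eta=h\circ\mu\circ\eta=h,\\
\mult\circ\mu\circ\clone\clone h&=h\circ\mu\circ\mu=h\circ\mu\circ\clone\mu=\mult\circ\clone(h\circ\mu)=\mult\circ\clone\mult\circ\clone\clone h,
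\end{align*}
and cancelling the surjections gives the two axioms. Finally, $h=h\circ\mu\circ\clone\eta=\mult\circ\clone(h\circ\eta)$, so $h(\eta(\Sigma))$ generates $A$.
\end{proof}

We also need to know what the subtrees of a flattening are. In~\eqref{eq:flat}, every port of $s$ does occur in $s$, and closed subtrees of $s$ are unaffected by the substitution. By induction on the distance from $v$ to $u$, this gives:
\begin{itemize}
\item[($*$)] If $u$ is a descendant of $v$ in $t$, then $\mu(t|_u)$ is a subtree of $\mu(t|_v)$, and so is every closed subtree of the label of $u$.
\end{itemize}
Call a set of closed trees \emph{hereditary} if it contains all subtrees of its members.

\begin{lem}\label{lem:subtree}
Let $X$ be hereditary and $t\in\clone(\clone\Sigma)$. Then $\mu(t)$ has a subtree in $X$ if and only if
\begin{itemize}
\item[(A)] some label of $t$ has a subtree in $X$, or
\item[(B)] $\mu(t|_v)\in X$ for some node $v$ of $t$.
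\end{itemize}
\end{lem}
\begin{proof}
The ``if'' part follows from ($*$). Conversely, let $r\in X$ be a subtree of $\mu(t)$. Unfold~\eqref{eq:flat} along the finite path to the root of $r$; each step consumes at least one edge. We find a node of $t$, with label $s$ and children $v_1,\ldots,v_k$, and a subtree $s'$ of $s$, such that $r=s'[\mu(t|_{v_1}),\ldots,\mu(t|_{v_k})]$. If $s'$ is closed, then $s'=r$ and (A) holds. If $s'$ contains a port $i$, then $\mu(t|_{v_i})$ is a subtree of $r$ and (B) holds.
\end{proof}

\section{Trees with an antiregular subtree}

From now on $\Sigma=\set{a,b}$, where both letters have rank $2$. Every closed tree over $\Sigma$ then has $\set{0,1}^*$ as its set of nodes. A tree, with or without ports, is \emph{antiregular} if its subtrees at distinct nodes are distinct. Subtrees of an antiregular tree are antiregular. Note that a port cannot occur twice in an antiregular tree, since its occurrences would be equal subtrees.

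\begin{lem}\label{lem:exists}
There is a closed antiregular tree.
\end{lem}
\begin{proof}
Fix an injection $c:\set{0,1}^*\to\Nat$. Label the nodes $w10^{c(w)}$ by $a$, and all other nodes by $b$. In the subtree at $w$, the node $10^k$ has label $a$ exactly when $k=c(w)$. Hence this subtree determines $w$.
\end{proof}

For a hereditary set $X$ of antiregular trees, let
\[
L_X=\set{\,r : \text{$r$ is a closed tree that has a subtree in $X$}\,}.
\]

\begin{lem}\label{lem:nonregular}
Some language of the form $L_X$ is not regular.
\end{lem}
\begin{proof}
Take a closed antiregular tree, and let $r_i$ be its subtree at the node $0^i1$. These nodes are pairwise incomparable, so $r_i$ and $r_j$ have no common subtree when $i\neq j$. For $I\subseteq\Nat$, let $X(I)$ consist of all subtrees of the trees $r_i$ with $i\in I$. Then $r_j\in L_{X(I)}$ if and only if $j\in I$. Thus there are uncountably many languages $L_{X(I)}$, and only countably many of them can be regular.
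\end{proof}

It remains to recognize $L_X$. Fix any hereditary set $X$ of antiregular trees, and call a term in $\clone\Sigma$
\begin{itemize}
\item \emph{small} if it is antiregular and has no closed subtree;
\item \emph{marked} if it has a subtree in $X$.
\end{itemize}
No term is both, since members of $X$ are closed. For a term $s$ of rank $n$, put
\[
h(s)=\begin{cases}
s&\text{if $s$ is small,}\\
\top_n&\text{if $s$ is marked,}\\
\bot_n&\text{otherwise,}
\end{cases}
\]
where $\top_n$ and $\bot_n$ are new elements of rank $n$. Let $A$ be the image of $h$. Clearly $L_X=h^{-1}(\top_0)$.

The set $A$ is finite on every rank. Indeed, a small term of rank $n$ has exactly $n$ leaves, one for each port, and each of its nodes is an ancestor of a leaf. It is therefore a finite binary tree, with $2n-1$ nodes.

\begin{lem}\label{lem:labels}
Let $v$ be a node of $t\in\clone(\clone\Sigma)$. If $\mu(t|_v)$ is antiregular, then so is every label of $t|_v$.
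\end{lem}
\begin{proof}
Let $s$ be such a label. By ($*$) and~\eqref{eq:flat}, some tree $s[r_1,\ldots,r_k]$ is a subtree of $\mu(t|_v)$, and hence antiregular. Two nodes with equal subtrees in $s$ also have equal subtrees in $s[r_1,\ldots,r_k]$, so they are the same node.
\end{proof}

\begin{lem}\label{lem:compatible}
The function $h$ is compatible.
\end{lem}
\begin{proof}
Let $\clone h(t)=\clone h(t')$. Then $t$ and $t'$ have the same nodes and ports, they have marked labels at the same nodes, and they agree wherever one of them has a small label. By symmetry, it suffices to prove the following two claims.

\emph{If $\mu(t)$ is small, then $\mu(t')=\mu(t)$.} The labels of $t$ are antiregular by Lemma~\ref{lem:labels}, and they have no closed subtrees by ($*$). So they are all small, and $t'=t$.

\emph{If $\mu(t)$ is marked, then so is $\mu(t')$.} If $t$ has a marked label, then so does $t'$, and we are done by Lemma~\ref{lem:subtree}. Otherwise, that lemma gives a node $v$ with $\mu(t|_v)\in X$. The labels of $t|_v$ are antiregular by Lemma~\ref{lem:labels}. They have no closed subtrees: by ($*$) such a subtree would belong to $X$, making the label marked. So they are all small, and $t'|_v=t|_v$. Hence $\mu(t'|_v)\in X$, and $\mu(t')$ is marked by ($*$).
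\end{proof}

By Lemma~\ref{lem:quotient}, the rank-wise finite set $A$ is a finitely generated $\omega$-clone that recognizes $L_X$. Choosing $X$ as in Lemma~\ref{lem:nonregular} completes the proof of Theorem~\ref{thm:main}. \qed

\medskip

We close with two concrete examples, the second of which is the language of~\cite{BK19}. Only here do we use Rabin's theorem~\cite[Thm.~6.18]{Tho97}: every non-empty regular language contains a tree with finitely many distinct subtrees.

\begin{cor}
Each of the following languages of closed trees over $\set{a,b}$ is non-regular, and is recognized by a rank-wise finite, finitely generated $\omega$-clone:
\begin{enumerate}
\item the trees that have an antiregular subtree;
\item the trees in which every subtree has an antiregular subtree.
\end{enumerate}
\end{cor}
\begin{proof}
Both languages contain the tree from Lemma~\ref{lem:exists}, and all their members have infinitely many distinct subtrees. So neither is regular. The first one is $L_X$, where $X$ is the set of all closed antiregular trees; let $h$ be the corresponding function.

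The set $Y=h^{-1}(\bot_0)$, of closed trees with no antiregular subtree, is hereditary. The second language consists of the closed trees with no subtree in $Y$. Let $g(s)$ be $h(s)$ together with one bit, which says whether $s$ has a subtree in $Y$. By Lemma~\ref{lem:quotient}, it is enough to check that $g$ is compatible.

By Lemma~\ref{lem:compatible}, $\clone g(t)$ determines $h(\mu(t))$. For the bit, apply Lemma~\ref{lem:subtree} to $Y$. Condition (A) can be read off the bits in $\clone g(t)$. Condition (B) says that $h(\mu(t|_v))=\bot_0$ for some closed subtree $t|_v$, and this is determined by $\clone g(t)$, again by Lemma~\ref{lem:compatible}.
\end{proof}

\end{document}
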